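\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][]{\par\noindent{\bf Proof#1:\/} }{\hfill$\Box$\vskip 0.1in}

\newcommand{\etal}{{\it et~al.}}
\newcommand{\mycase}[1]{{\underline{Case~#1}:}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calR}{{\cal R}}
\newcommand{\before}{\lhd}
\newcommand{\beforeeq}{\unlhd}
\newcommand{\lag}{\mathrm{lag}}
\newcommand{\MarkAndPick}{{\mbox{\sf MarkAndPick}}}
\newcommand{\MarkAndDrop}{{\mbox{\sf MarkAndDrop}}}

\title{Optimal FIFO Buffering by Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study online algorithms that forward weighted packets through a
preemptive FIFO buffer of size $B$, with the goal of maximizing the
weight sent. An algorithm is \emph{comparison-based} if it uses only the
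relative order of the weights. The greedy algorithm is of this kind and
is $2$-competitive, and it has long been open whether a deterministic
comparison-based algorithm can achieve a smaller constant. We determine
the optimal ratio of such algorithms for every buffer size. It equals
$1+\min_{k}\max\{k/B,\,(B-1)/(2k+1)\}$, where $k$ ranges over the
non-negative integers. This value is always below
$1+1/\sqrt2\approx 1.707$ and tends to it as $B$ grows.
\end{abstract}


\section{Introduction}

A prospector feeds gold nuggets into a narrow chute, which holds only a
few of them and delivers one per minute. He may pull nuggets out of the
chute and throw them away, but he cannot make one overtake another. To
choose among them he has a two-pan balance that tells him which of two
nuggets is heavier, and never by how much. How much gold must he lose?

In networking, the chute is a \emph{preemptive FIFO buffer}. Weighted
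packets arrive over time, and at most $B$ of them can be stored. One
packet can be sent per step, packets must leave in the order of arrival,
and any stored packet may be dropped. An online algorithm tries to
maximize the total weight sent. This is one of the basic models of a
switch that supports quality of service; see the survey~\cite{Gol10}.

The balance corresponds to \emph{comparison-based} algorithms, which see
only the relative order of the weights. They are the natural choice when
packets carry priorities with no agreed numerical meaning. By the
zero-one principle of Azar and Richter~\cite{AzaRic04}, their guarantee
is also of a strong kind: it holds for the number of packets sent above
each priority threshold, for all thresholds at once.

Kesselman \etal~\cite{KLMPSS04} proved that the greedy algorithm, which
drops a lightest packet on overflow, is $2$-competitive. The ratio was
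later reduced to $1.983$~\cite{KeMaSt05}, to $1.75$~\cite{BFKMSS04} and
to $\sqrt3\approx1.732$~\cite{EngWes09}, and a lower bound of $1.419$
holds for all deterministic algorithms~\cite{KeMaSt05}; see
\cite{HsiLia26} for a recent account. All three improvements test whether
one weight exceeds another by a fixed factor, so none of them is
comparison-based. Andelman~\cite{And05} obtained ratio $1.75$ from
comparisons alone, using randomization.

The closest work to ours is by Al-Bawani, Englert and
Westermann~\cite{AlEnWe18}, who took up the long-standing question of
whether a deterministic comparison-based algorithm can beat $2$. They
proved a lower bound of $1+1/\sqrt2$ for large buffers. They also matched
it on \emph{monotone} instances, where packets arrive in order of
non-decreasing weight, by letting later packets pay for the preemption of
earlier ones. For general instances the upper bound has, to our
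knowledge, remained~$2$.

Our method comes from a different problem, that of collecting items from
a dynamic queue, studied by Bienkowski \etal~\cite{Whac08}. Their
algorithm {\MarkAndPick}, designed for non-decreasing weights, marks the
heaviest unmarked item in each step but collects the earliest item that
is good enough. The marked items stand in for the optimum, and the
analysis maintains dominance relations between sets of weights instead of
inequalities between their sums.

\smallskip
\emph{Our results.}
We show that, for every $B\ge1$, the optimal competitive ratio of
deterministic comparison-based algorithms is exactly
\begin{equation}\label{eqn: ratio}
\calR_B \;=\; 1+\min_{k\in\{0,1,2,\ldots\}}\,
   \max\left\{\frac kB\,,\;\frac{B-1}{2k+1}\right\}.
\end{equation}
We have $\calR_B<1+1/\sqrt2$ for all $B$. Thus the barrier of $2$ can be
broken, and the lower bound of~\cite{AlEnWe18} is tight on general
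instances. Our ratio is also smaller than the randomized ratio $1.75$
of~\cite{And05} and the ratio $\sqrt3$ obtained in~\cite{EngWes09} with
full access to the weights. The first few values show that $\calR_B$ is
not monotone in $B$:
\[
\begin{array}{c|cccccccc}
B & 1&2&3&4&5&6&7&8\\ \hline
\calR_B & 1& 3/2& 5/3& 8/5& 8/5& 5/3& 5/3& 18/11
\end{array}
\]

The lower bound (Theorem~\ref{thm: lower}) uses monotone instances, as
does that of~\cite{AlEnWe18}; what we add is an exact count for each $B$.
The main result is the upper bound (Theorem~\ref{thm: upper}), achieved
by an algorithm that we call {\MarkAndDrop}. It takes both the marking
and the dominance invariants from~\cite{Whac08}, with two changes. First,
our dominance relation scales the \emph{number} of packets rather than
their weights, so it can be tested by comparisons. Second, the invariants
become the algorithm: we impose them on certain prefixes of the queue,
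and keep dropping the earliest packet that they do not need.

The longer proofs are deferred to the appendix.


\section{Preliminaries}

In each step some packets arrive, one after another. After each arrival
the algorithm may drop any packets, including the new one, and at most
$B$ may remain in the buffer. The step ends with a \emph{transmission},
in which the earliest buffered packet, called the \emph{head}, may be
sent. An instance has finitely many packets, and the steps continue after
the last arrival.

Packet $p$ has weight $w_p\ge0$, and $w(X)$ is the total weight of a set
$X$. We write $p\before q$ if $p$ arrives earlier than $q$, and we then
say that $p$ is \emph{ahead of} $q$ and $q$ is \emph{behind} $p$. An
algorithm is \emph{$\calR$-competitive} if on every instance the optimum
is at most $\calR$ times its gain, plus a constant. Our lower bound
allows any such constant, and our upper bound needs none. An algorithm is
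\emph{comparison-based} if its decisions depend only on when the packets
arrive and on the outcomes of comparisons between their weights.

For a real number $\theta$, called a \emph{level}, a
\emph{$\theta$-packet} is a packet of weight at least $\theta$. As
in~\cite{Whac08}, $\sharp_\theta(X)$ is the number of $\theta$-packets in
$X$. We say that $X$ \emph{$r$-dominates} $Z$ if
$\sharp_\theta(X)\ge r\cdot\sharp_\theta(Z)$ for all $\theta$. Since
$w(X)=\int_0^\infty\sharp_\theta(X)\,d\theta$, this implies
$w(X)\ge r\cdot w(Z)$.

Throughout the paper, $\kappa$ is the largest $k$ that attains the
minimum in~(\ref{eqn: ratio}), and
\[
r=1/\calR_B,\qquad \delta=1-r .
\]
Directly from~(\ref{eqn: ratio}) we get
\begin{eqnarray}
r(B+\kappa)&\le& B, \label{eqn: first}\\
r(B+2\kappa)&\le& 2\kappa+1. \label{eqn: second}
\end{eqnarray}

\begin{fact}\label{fact: ratio}
(i) $\calR_B<1+1/\sqrt2$, and hence $\delta<1/2$.
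(ii) $\lim_{B\to\infty}\calR_B=1+1/\sqrt2$.
(iii) If $B\ge3$ then $\kappa\ne1$.
\end{fact}

\begin{proof}
For $k=\lfloor B/\sqrt2\rfloor$ we have $k/B<1/\sqrt2$ and
$2k+1>\sqrt2B-1>\sqrt2(B-1)$, which gives~(i). For every $k$, either
$k/B\ge1/\sqrt2$ or $(B-1)/(2k+1)\ge(B-1)/(\sqrt2B+1)$, which together
with~(i) gives~(ii). If $B\ge3$ then $\max\{2/B,(B-1)/5\}\le(B-1)/3$, so
$k=2$ is at least as good as $k=1$ in~(\ref{eqn: ratio}).
\end{proof}


\section{FIFO Buffers---Comparison-Based Algorithms}

We begin with the lower bound, which explains the two terms
in~(\ref{eqn: ratio}). If an algorithm lets heavy packets wait for $k$
steps, it risks losing them in an overflow, and this gives the term
$k/B$. If it stops them from waiting longer by dropping what is ahead of
them, it risks ending with too few packets, and this gives the term
$(B-1)/(2k+1)$. We then present an algorithm that faces no other
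obstacle.


\subsection{Lower Bound of $\calR_B$}

Fix a deterministic comparison-based algorithm $\calA$ that is
$\calR$-competitive. In the instances below the weights strictly increase
with the order of arrival, so the behavior of $\calA$ depends only on the
arrival times. We use the following form of the zero-one principle.

\smallskip\noindent
$(\ast)$ Let $X$ be a suffix of such an instance. If some schedule sends
$m$ packets of $X$, then $\calA$ sends at least $m/\calR$ packets of $X$.

\smallskip\noindent
Indeed, give the packets of $X$ weights in $[W,W+1]$, give the others
weights in $(0,1)$, and let $W\to\infty$.

\paragraph{Adversary's strategy.}
The adversary plays rounds $i=1,2,\ldots$. The first step of a round
begins with a \emph{burst} of $B$ packets. In addition, one
\emph{stream packet} arrives in every step of the round; in the first
step it follows the burst. Suppose that the round went on forever, and
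let $k_i$ be the number of its steps that would precede the first step in
which $\calA$ sends a stream packet of this round. The adversary knows
$k_i$, because $\calA$ is deterministic.

Let $k_0=0$. If $k_i>k_{i-1}$, the adversary ends the round after $k_i$
steps and starts round $i+1$ in the next step. At that point $\calA$ has
sent none of the $k_i$ stream packets of round $i$. In any round $i$, the
adversary could instead finish the instance in either of two ways.

\begin{description}
\item{(i)} After $k_i$ steps, release one more burst and stop. Let $X$
consist of the $k_i$ stream packets and this burst. The adversary can
send all of $X$, sending each stream packet as it arrives. After the
burst $\calA$ holds at most $B$ packets and has sent no packet of $X$.
By~$(\ast)$,
\begin{equation}\label{eqn: lb one}
\calR\;\ge\;\frac{B+k_i}{B}.
\end{equation}
The same argument applies to any smaller number of steps, so it also
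shows that $k_i$ is finite.

\item{(ii)} Play $k_i+1$ steps of the round and stop. Let $X$ consist of
the $k_{i-1}$ stream packets of the previous round and all packets of
round $i$. In the first $k_i$ steps of the round $\calA$ sends at most
$k_i$ packets. It then sends a stream packet, so by the FIFO rule all
packets it sends from this step on are among the $k_i+1$ stream packets.
The adversary can send all of $X$ except the first stream packet of
round~$i$. By~$(\ast)$,
\begin{equation}\label{eqn: lb two}
\calR\;\ge\;\frac{B+k_{i-1}+k_i}{2k_i+1}.
\end{equation}
\end{description}

\begin{theorem}\label{thm: lower}
For every $B\ge1$, each deterministic comparison-based algorithm has
competitive ratio at least $\calR_B$.
\end{theorem}

\begin{proof}
By~(\ref{eqn: lb one}) the integers $k_i$ are bounded, so the game
reaches a round with $k_i\le k_{i-1}$. For $k=k_i$,
inequality~(\ref{eqn: lb one}) gives $\calR\ge1+k/B$,
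and~(\ref{eqn: lb two}) gives $\calR\ge(B+2k)/(2k+1)=1+(B-1)/(2k+1)$.
\end{proof}


\subsection{Upper Bound of $\calR_B$}

\paragraph{Marking.}
Besides its buffer, the algorithm simulates a \emph{pool} $Y$ of at most
$B$ packets, which is not subject to the FIFO rule. Each arriving packet
is added to $Y$, and if then $|Y|>B$, the lightest packet is deleted from
$Y$. At each transmission the heaviest packet of $Y$, if there is one, is
\emph{marked} and leaves $Y$. The pool is only a record; its packets need
not be in the buffer.

Ties are broken by treating the later packet as heavier. In the analysis
we may therefore replace weights by ranks and assume that they are
distinct. Every set of the form $\{p: w_p\ge\theta\}$ still has this form
after the replacement, so dominance for ranks implies dominance for the
true weights.

\smallskip
\emph{Notation:}
An \emph{event} is an arrival (with its update of the pool), the drop of
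one packet from the buffer, or a transmission (with its marking). A
\emph{moment} is the state between two consecutive events. At any moment,
$M$ is the set of marked packets and $N=M\cup Y$. The set of packets sent
by the algorithm is $S$, and $K$ is the set of \emph{kept} packets,
namely those in $S$ or in the buffer. The next lemma shows that $N$ can
stand in for the optimum.

\begin{lemma}\label{lem: pool}
(i) The number $\sharp_\theta(N)$ can change only when a $\theta$-packet
arrives, and then it grows by $0$ or $1$.
(ii) After the last arrival, $N$ $1$-dominates the set of all packets
sent by any feasible schedule.
\end{lemma}

\paragraph{Constraints.}
For a packet $x$, let $N_x$ be the set $N$ as it was just before $x$
arrived. We also use a sentinel $\infty$ that is behind all packets, with
$w_\infty=-\infty$ and with $N_\infty$ equal to the current set $N$. A
\emph{constraint} is a pair $(\theta,x)$, where $x$ is a buffered packet
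or $\infty$, and $\theta>w_x$. Its \emph{slack} is
\[
\sigma(\theta,x)\;=\;\sharp_\theta(\{p\in K: p\before x\})
   \;-\;r\cdot\sharp_\theta(N_x).
\]
A constraint is \emph{tight} if its slack is less than $1$. A buffered
packet $p$ is \emph{protected} by $(\theta,x)$ if this constraint is
tight, $p$ is a $\theta$-packet, and $p\before x$.

\paragraph{Algorithm~{\MarkAndDrop}:}
\begin{center}
\begin{minipage}{4.5in}
\begin{tabbing}
\hspace{0.4in} \=\hspace{0.3in} \=\hspace{0.3in}\= \kill
(A) \> when a packet arrives: \\
    \> \> append it to the buffer and update the pool \\
    \> \> \underline{while} some buffered packet is not protected
          \underline{do} \\
    \> \> \> drop the earliest such packet \\
(T) \> at a transmission: \\
    \> \> send the head of the buffer, if any \\
    \> \> mark the heaviest packet of the pool, if any
\end{tabbing}
\end{minipage}
\end{center}

If $(\theta,x)$ protects a packet, it still does so after $\theta$ is
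rounded up to the nearest weight of a packet that has arrived. Only these
levels need to be tested, so the algorithm is comparison-based and runs
in polynomial time. Note that it never checks whether the buffer is full.
We analyze it as if the buffer were unbounded, and prove that at most $B$
packets remain whenever (A) finishes.

\smallskip
\emph{Basic idea:}
The constraints with $x=\infty$ say that $K$ $r$-dominates $N$, which is
all that competitiveness requires. The difficulty is to fit the kept
packets into the buffer. Define
\[
\lag_\theta\;=\;r\cdot\sharp_\theta(M)-\sharp_\theta(S).
\]
We will see that no overflow occurs as long as all lags are at most
$r\kappa$. A positive lag can grow only when a lighter packet $q$ is
sent. The constraint $(\theta,q)$ guarantees that, by then, enough
$\theta$-packets have been sent to pay for everything that arrived before
$q$. A large lag therefore means that $q$ has waited for a long time,
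with many heavier packets behind it. But each of these adds at least
$\delta$ to the slack of the constraints $(\theta',\infty)$ with
$\theta'\le w_q$. Since the algorithm spends slack as near the head as it
can, it should have sent or dropped $q$ sooner. The main work is to show
that this remains true when lighter packets arrive behind $q$ and create
new constraints.

\begin{theorem}\label{thm: upper}
For every $B\ge1$, Algorithm~{\MarkAndDrop} works with a buffer of size
$B$, and the set of packets it sends $(1/\calR_B)$-dominates the set sent
by any feasible schedule. In particular, it is $\calR_B$-competitive.
\end{theorem}

The proof uses four lemmas. The first three are short.

\begin{lemma}\label{lem: slack}
At every moment, all constraints have non-negative slack.
\end{lemma}

\begin{proof}
Initially all slacks are $0$. When $p$ arrives, each new constraint
$(\theta,p)$ has the slack that $(\theta,\infty)$ had just before. By
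Lemma~\ref{lem: pool}(i), the slack of $(\theta,\infty)$ grows by at
least $\delta$ if $\theta\le w_p$ and is unchanged otherwise. No other
slack changes. A drop lowers some slacks by $1$, and these belong to
constraints that are not tight. A transmission changes neither $K$ nor
$N$.
\end{proof}

\begin{lemma}\label{lem: drop}
Suppose that $p$ is about to be dropped and is not the head. Then there
is a tight constraint $(\theta,x)$ with $\theta>w_p$ and $p\beforeeq x$,
such that all buffered packets ahead of $p$ are $\theta$-packets. In
particular, no packet is dropped while a lighter packet is buffered ahead
of it.
\end{lemma}

\begin{proof}
Let $g$ be the lightest buffered packet ahead of $p$. As $p$ is the
earliest unprotected packet, $g$ is protected by some $(\theta,x)$. All
buffered packets ahead of $p$ are then $\theta$-packets. Since
$w_x<\theta$, it follows that $p\beforeeq x$. If $x=p$, then
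$\theta>w_p$ by the definition of a constraint. If $p\before x$, then
$\theta>w_p$ because $p$ is not protected.
\end{proof}

\begin{lemma}\label{lem: size}
Consider a moment at the end of (A) or just before (T), at which the
buffer holds $b\ge1$ packets. There is a level $\theta$ such that all
buffered packets are $\theta$-packets, $(\theta,\infty)$ is tight, and
\[
b\;<\;\lag_\theta+rB+1 .
\]
Consequently, if all lags are at most $r\kappa$ at this moment, then
$b\le B$.
\end{lemma}

\begin{proof}
At the end of (A) all buffered packets are protected. Transmissions
preserve this, since they change no slack and remove only the constraints
of the head, which protect no packet. Let $(\theta,x)$ protect the
lightest buffered packet. Then all buffered packets are
$\theta$-packets, so $x=\infty$. Using tightness and $|Y|\le B$, we get
\[
b=\sharp_\theta(K)-\sharp_\theta(S)
 < r\cdot\sharp_\theta(N)+1-\sharp_\theta(S)
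 \le \lag_\theta+rB+1 .
\]
If $\lag_\theta\le r\kappa$, then~(\ref{eqn: first}) gives $b<B+1$.
\end{proof}

The fourth lemma is the core of the analysis. It is proved in
Appendix~\ref{app: lag}.

\begin{lemma}\label{lem: lag}
At every moment, $\lag_\theta\le r\kappa$ for all levels $\theta$.
\end{lemma}

\begin{proof}[ of Theorem~\ref{thm: upper}]
By Lemmas~\ref{lem: size} and~\ref{lem: lag}, at most $B$ packets remain
after each arrival has been processed, so the schedule is feasible. Once
the last arrival has been processed, nothing more is dropped and all of
$K$ is eventually sent. By Lemma~\ref{lem: slack} with $x=\infty$, the
set $K$ $r$-dominates $N$. Lemma~\ref{lem: pool}(ii) completes the proof.
\end{proof}


\section{Final Comments}

Theorems~\ref{thm: lower} and~\ref{thm: upper} give the exact
deterministic ratio of comparison-based FIFO buffering for each buffer
size, and show that the best constant valid for all sizes is
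$1+1/\sqrt2$. The lower bound uses the restriction to comparisons only
through~$(\ast)$. Running the same strategy with weights $1,2,3,\ldots$
shows that even a deterministic algorithm that sees the weights cannot
guarantee dominance with a factor above $1/\calR_B$.

Two questions remain. The first is to find the optimal ratio of
\emph{randomized} comparison-based algorithms, to which our adversary's
strategy does not apply. The second concerns memory. {\MarkAndDrop}
compares new packets with packets that left the buffer long ago, and we
do not know whether ratio $\calR_B$ can be achieved with memory bounded
in terms of $B$.


{\small
\begin{thebibliography}{10}

\bibitem{AlEnWe18}
K.~Al-Bawani, M.~Englert, and M.~Westermann.
\newblock Comparison-based buffer management in QoS switches.
\newblock {\em Algorithmica}, 80, 2018. Preliminary version in LATIN 2016.

\bibitem{And05}
N.~Andelman.
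\newblock Randomized queue management for DiffServ.
\newblock In {\em Proc. SPAA}, 2005.

\bibitem{AzaRic04}
Y.~Azar and Y.~Richter.
\newblock The zero-one principle for switching networks.
\newblock In {\em Proc. STOC}, 2004.

\bibitem{BFKMSS04}
N.~Bansal, L.~Fleischer, T.~Kimbrel, M.~Mahdian, B.~Schieber, and
M.~Sviridenko.
\newblock Further improvements in competitive guarantees for QoS buffering.
\newblock In {\em Proc. ICALP}, 2004.

\bibitem{Whac08}
M.~Bienkowski, M.~Chrobak, C.~D\"urr, M.~Hurand, A.~Je\.z, {\L}.~Je\.z,
J.~{\L}opusza\'nski, and G.~Stachowiak.
\newblock Generalized Whac-a-Mole.
\newblock arXiv preprint, February 2008.

\bibitem{EngWes09}
M.~Englert and M.~Westermann.
\newblock Lower and upper bounds on FIFO buffer management in QoS switches.
\newblock {\em Algorithmica}, 53(4):523--548, 2009.

\bibitem{Gol10}
M.~H. Goldwasser.
\newblock A survey of buffer management policies for packet switches.
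\newblock {\em SIGACT News}, 41(1), 2010.

\bibitem{HsiLia26}
W.-H. Hsieh and Y.-C. Liang.
\newblock Asymptotically robust learning-augmented algorithms for
preemptive FIFO buffer management.
\newblock arXiv:2604.26349, 2026.

\bibitem{KLMPSS04}
A.~Kesselman, Z.~Lotker, Y.~Mansour, B.~Patt-Shamir, B.~Schieber, and
M.~Sviridenko.
\newblock Buffer overflow management in QoS switches.
\newblock {\em SIAM J. Comput.}, 33(3):563--583, 2004.

\bibitem{KeMaSt05}
A.~Kesselman, Y.~Mansour, and R.~van Stee.
\newblock Improved competitive guarantees for QoS buffering.
\newblock {\em Algorithmica}, 43(1--2):63--80, 2005.

\end{thebibliography}
}

\newpage
\appendix

\section{Analysis of Algorithm~{\MarkAndDrop}}

\subsection{Properties of the Pool}

\begin{proof}[ of Lemma~\ref{lem: pool}]
Fix $\theta$, and let $m=\sharp_\theta(M)$ and $y=\sharp_\theta(Y)$. When
a packet lighter than $\theta$ arrives, any packet deleted from the pool
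is also lighter than $\theta$, so $y$ does not change. When a
$\theta$-packet arrives, $y$ becomes $\min\{y+1,B\}$. At a transmission,
if $y>0$ then $y$ falls by $1$ and $m$ grows by $1$, and otherwise both
are unchanged. As $\sharp_\theta(N)=m+y$, this proves~(i).

For~(ii), fix a feasible schedule. Let $s$ be the number of
$\theta$-packets it has sent and $h$ the number it holds. We claim that
after each arrival and each transmission
\[
m\ge s\qquad\text{and}\qquad m+y\ge s+h .
\]
An arrival does not affect the first inequality. It raises $s+h$ only if
the new packet is a $\theta$-packet, and then by at most $1$. In that
case either $y$ grows by $1$, or $y=B\ge h$ and the second inequality
follows from the first. A transmission does not affect the second
inequality. If $y>0$ it raises $m$ by $1$, which preserves the first. If
$y=0$, then $m\ge s+h$, and $s+h$ is at least the new value of $s$. This
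proves the claim. Since $N$ does not change after the last arrival,
(ii) follows.
\end{proof}


\subsection{Bound on the Lag}\label{app: lag}

\begin{proof}[ of Lemma~\ref{lem: lag}]
Lags start at $0$ and change only at transmissions. Suppose that the
lemma fails, and consider the first transmission after which
$\lag_\eta>r\kappa$ for some level $\eta$. Call the $\eta$-packets
\emph{heavy}.

\smallskip\noindent
\emph{The waiting packet.}
If the buffer were empty at this transmission, then $S=K$, and
Lemma~\ref{lem: slack} would give
$\sharp_\eta(S)\ge r\cdot\sharp_\eta(N)\ge r\cdot\sharp_\eta(M)$
afterwards, that is, $\lag_\eta\le0$. So some packet $q$ is sent. It is
not heavy, because $\lag_\eta$ has increased. Just before $q$ is sent,
the kept packets ahead of $q$ are exactly those in $S$. The constraint
$(\eta,q)$ thus gives $\sharp_\eta(S)\ge r\cdot\sharp_\eta(N_q)$. Since
$\lag_\eta>r\kappa$, after the transmission we have
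$\sharp_\eta(M)\ge\sharp_\eta(N_q)+\kappa+1$.

At most one packet is marked per transmission, so there have been at
least $\kappa+1$ transmissions. Number the last $\kappa+1$ of them
$0,1,\ldots,\kappa$. After transmission $i$ we have
\[
\sharp_\eta(N)\;\ge\;\sharp_\eta(M)\;\ge\;\sharp_\eta(N_q)+i+1 .
\]
By Lemma~\ref{lem: pool}(i), $q$ has arrived before transmission $i$, and
so have at least $i+1$ heavy packets behind $q$. By
Lemma~\ref{lem: drop}, none of these is dropped while $q$ is buffered.
Hence, for $0\le i\le\kappa$:

\smallskip\noindent
$(\dagger)$ Just before transmission $i$, the buffer holds $q$ and at
least $i+1$ heavy packets behind $q$.

\smallskip\noindent
Let $z_i$ be the packet sent at transmission $i$, so that $z_\kappa=q$,
and let $b_i$ be the number of packets buffered just before it is sent.
All lags are at most $r\kappa$ at that moment, so $b_i\le B$ by
Lemma~\ref{lem: size}.

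\smallskip\noindent
\emph{Calm transmissions.}
Let $\theta_i$ be a level given by Lemma~\ref{lem: size} just before
transmission $i$. Call $i$ \emph{calm} if $z_0,\ldots,z_{i-1}$ are all
$\theta_i$-packets. In particular, $0$ is calm. If $i$ is calm, each of
the transmissions $0,\ldots,i-1$ lowers $\lag_{\theta_i}$ by at least
$\delta$, so $\lag_{\theta_i}\le r\kappa-\delta i$ just before
transmission $i$. Inequality~(\ref{eqn: second}) can be written as
$r(B+\kappa)\le1+(1+\delta)\kappa$. So for calm $i$,
Lemma~\ref{lem: size} yields
\begin{equation}\label{eqn: calm}
b_i\;<\;r(B+\kappa)+1-\delta i\;\le\;i+2+(1+\delta)(\kappa-i).
\end{equation}
By $(\dagger)$ we have $b_\kappa\ge\kappa+2$, so $\kappa$ is not calm. In
particular, $\kappa\ge1$.

\smallskip\noindent
\emph{The first critical moment.}
Call a moment between transmissions $0$ and $\kappa$ \emph{critical} if
there is a tight constraint $(\theta,x)$ with $q\before x$ such that
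\begin{description}
\item{(a)} $q$ and all buffered packets ahead of $q$ are
$\theta$-packets, and
\item{(b)} one of the packets $z_i$ already sent is not a
$\theta$-packet.
\end{description}
If $i$ is not calm, then the constraint $(\theta_i,\infty)$ makes the
moment just before transmission $i$ critical. Since $\kappa$ is not calm,
critical moments exist. Let $\tau$ be the first one, and fix a constraint
$(\theta,x)$ that makes it critical. Let $z_j$ be the last of the packets
$z_i$ that is sent before $\tau$ and is not a $\theta$-packet. Then
$j<\kappa$, and $j$ is calm by the choice of $\tau$. Put $n=\kappa-j$. We
divide the $\theta$-packets that arrived between $z_j$ and $x$ into two
sets.

Let $G$ be the set of $\theta$-packets $p$ with
$z_j\before p\beforeeq q$. They all arrive before transmission $0$ and
are heavier than $z_j$. By Lemma~\ref{lem: drop}, they are all buffered
just before transmission $j$. The $n$ packets $z_{j+1},\ldots,z_\kappa$
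belong to $G$: those sent before $\tau$ by the choice of $j$, and the
others by~(a). These $n$ packets are never dropped. Write $|G|=n+d$,
where $d\ge0$.

Let $U$ be the set of $\theta$-packets $p$ with $q\before p\before x$
that have arrived by moment $\tau$, and let $u=|U|$. We claim that none
of them is dropped before $\tau$. By Lemma~\ref{lem: drop}, none is
dropped before $z_j$ is sent. Suppose that $p\in U$ is dropped after
transmission $j$ and before $\tau$. At that time $q$ is buffered ahead of
$p$. So just before the drop, Lemma~\ref{lem: drop} gives a tight
constraint $(\theta',x')$ with $q\before p\beforeeq x'$ that
satisfies~(a). It also satisfies~(b), because
$\theta'>w_p\ge\theta>w_{z_j}$. That moment is then critical and precedes
$\tau$, a contradiction.

\smallskip\noindent
\emph{Two inequalities.}
By Lemma~\ref{lem: slack}, applied to $(\theta,z_j)$ just before
transmission $j$, at least $r\cdot\sharp_\theta(N_{z_j})$
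$\theta$-packets were sent before $z_j$. At moment $\tau$, at least $n+u$
further $\theta$-packets ahead of $x$ are kept. On the other hand,
Lemma~\ref{lem: pool}(i) gives
$\sharp_\theta(N_x)\le\sharp_\theta(N_{z_j})+n+d+u$. Thus
$\sigma(\theta,x)\ge(n+u)-r(n+d+u)$ at moment $\tau$. This constraint is
tight, so
\begin{equation}\label{eqn: tight}
\delta(n+u)\;<\;1+rd .
\end{equation}
Just before transmission $j$, the buffer holds $z_j$, all of $G$, and at
least $j+1$ heavy packets behind $q$. Hence
\begin{equation}\label{eqn: count}
b_j\;\ge\;j+2+n+d .
\end{equation}
We now distinguish two cases.

\smallskip\noindent
\mycase{1} $x$ is a packet that arrived before transmission $j$.
Since $x$ is buffered at moment $\tau$, it is also buffered just before
transmission $j$. It is behind $q$, and it is not heavy because
$w_x<\theta\le w_q<\eta$. So it was not counted in~(\ref{eqn: count}),
and in fact $b_j\ge j+3+n+d$. Comparing this with~(\ref{eqn: calm}) for
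$i=j$, we get $1+d<\delta n$. This contradicts~(\ref{eqn: tight}), as
$r\le1$.

\smallskip\noindent
\mycase{2} $x=\infty$, or $x$ arrived after transmission $j$.
Then the $j+1$ heavy packets from $(\dagger)$ belong to $U$, so
$u\ge j+1$ and $n+u\ge\kappa+1$. From~(\ref{eqn: calm})
and~(\ref{eqn: count}) we get
\begin{equation}\label{eqn: few}
d\;<\;\delta n .
\end{equation}
Substituting into~(\ref{eqn: tight}) first~(\ref{eqn: few}), and then
instead $n+u\ge\kappa+1$, we obtain
\begin{equation}\label{eqn: two bounds}
\delta(d+u)<1\qquad\text{and}\qquad\delta(\kappa+d+1)<1+d .
\end{equation}
Next, (\ref{eqn: count}) gives $B\ge b_j\ge\kappa+d+2$.
Inequality~(\ref{eqn: second}) is equivalent to
$\delta\ge(B-1)/(B+2\kappa)$, and this fraction increases with $B$.
Therefore
\begin{equation}\label{eqn: delta}
\delta\;\ge\;\frac{\kappa+d+1}{3\kappa+d+2}\;>\;\frac13 .
\end{equation}
The first inequality in~(\ref{eqn: two bounds}) now shows that
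$d+u\le2$, so $d\le1$. The second, together with~(\ref{eqn: delta}),
gives
\[
(\kappa+d+1)^2\;<\;(1+d)(3\kappa+d+2).
\]
If $d=0$, this reads $\kappa^2<\kappa+1$. Then $\kappa=1$ and
$B\ge\kappa+2=3$, contrary to Fact~\ref{fact: ratio}(iii). If $d=1$, it
reads $\kappa^2<2\kappa+2$. Then $n\le\kappa\le2$, so $\delta n<1$ by
Fact~\ref{fact: ratio}(i), contrary to~(\ref{eqn: few}).

\smallskip
Both cases are impossible, which proves the lemma.
\end{proof}

\end{document}
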